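\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\x}{\tilde{\chi}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\cay}{\mathrm{Cay}}
\newcommand{\eight}{\mathfrak{eight}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{The Sharp Threshold in Aldous' Problem for Conjugacy Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma$ be a conjugacy class of the symmetric group $S_n$. Parzanchevski and Puder proved that, when $n$ is large enough, the largest non-trivial eigenvalue of $\cay(S_n,\Sigma)$ comes from one of eight specific irreducible representations. They observed that this fails for $n=16$ and conjectured that it holds for all $n\ge17$. We prove their conjecture. We also show, with no restriction on $n$, that at a permutation with $f\ge2$ fixed points every non-linear normalized irreducible character has absolute value at most $(f-1)/(n-1)$. For $n\ge 17$ we deduce the optimal comparison between the spectral gap of a normal set and that of its action on $n$ points. Finally, we answer in the negative one of their questions on arbitrary symmetric sets.
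\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group and let $\Sigma\subseteq G$ be closed under inversion. The spectrum of the Cayley graph $\cay(G,\Sigma)$ is the union of the spectra of the matrices $\rho(\Sigma)=\sum_{g\in\Sigma}\rho(g)$, where $\rho$ runs over the irreducible representations (irreps) of $G$. It is natural to ask which irreps are responsible for the spectral gap. For $G=S_n$ we follow \cite{PP} and write
\[
\lambda(S_n,\Sigma)=\max_{\rho\ne\triv,\sgn}\lambda_1(\rho(\Sigma)),
\]
where $\lambda_1$ is the top eigenvalue. The same definition applies to any $\Sigma=\sum\alpha_\sigma\sigma\in\mathbb R[S_n]$ that is symmetric and has non-negative coefficients, and we put $|\Sigma|=\sum\alpha_\sigma$. Aldous' spectral gap conjecture, now a theorem of Caputo, Liggett and Richthammer \cite{CLR}, says that if $\Sigma$ is supported on transpositions, the maximum is attained by the standard irrep $\std=(n-1,1)$.

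For a conjugacy class one irrep is not enough. Identify irreps with Young diagrams, let $\rho^t=\rho\otimes\sgn$ be the transposed diagram, and set
\[
\eight_n=\left\{\begin{array}{l}(n-1,1),\ (n-2,2),\ (n-3,3),\ (n-3,2,1),\ (n-4,4),\\ (n-1,1)^t,\ (n-2,2)^t,\ (n-2,1,1)^t\end{array}\right\}.
\]
The main theorem of Parzanchevski and Puder \cite[Theorem 1.7]{PP} states that there is an $N_0$ such that, for $n\ge N_0$, these eight irreps capture $\lambda(S_n,\Sigma)$ for every conjugacy class $\Sigma$. Their proof rests on the asymptotic character bounds of Larsen and Shalev \cite{LS} and gives no value for $N_0$. The refinement of those bounds in \cite{TT} also involves an unspecified constant, and to our knowledge no explicit $N_0$ has appeared. On the basis of simulations, it was conjectured in \cite[Conjecture 1.8]{PP} that $N_0=17$ works. This is our main result.

\begin{thm}\label{thm:main}
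For every $n\ge17$ and every conjugacy class $\Sigma\subset S_n$,
\[
\lambda(S_n,\Sigma)=\max_{\rho\in\eight_n}\lambda_1(\rho(\Sigma)).
\]
\end{thm}

The number $17$ is best possible. As found in \cite{PP}, the statement fails for the cycle type $(5,5,5,1)$ in $S_{16}$. There the irrep $(11,5)$ gives the eigenvalue $\frac{3}{2548}|\Sigma|$, while the best of the eight gives only $\frac1{896}|\Sigma|$.

For classes with at least two fixed points no threshold is needed. Write $d_\rho$ for the dimension of $\rho$, $\chi_\rho$ for its character, and $\x_\rho=\chi_\rho/d_\rho$. Let $c_r(\sigma)$ be the number of $r$-cycles of $\sigma$.

\begin{thm}\label{thm:fixed}
For every $n$, every $\sigma\in S_n$ with $c_1(\sigma)\ge2$, and every irrep $\rho\neq\triv,\sgn$,
\[
|\x_\rho(\sigma)|\le\frac{c_1(\sigma)-1}{n-1}=\x_{\std}(\sigma).
\]
\end{thm}

That $\std$ maximizes $\x_\rho(\sigma)$ for such $\sigma$ was shown for sufficiently large $n$ in \cite[Proposition 2.3]{PP}. With explicit ranges of $n$, Huang, Huang and Cioab\u a \cite{HHC} treated normal sets of permutations moving at most five points, and Li, Xia and Zhou \cite{LXZ2} treated single cycles. The asymptotic statement is the input to the classifications of normal Cayley graphs with the ``Aldous property'' by Li, Xia and Zhou \cite{LXZ1} and by Lv and Zhou \cite{LZ}, and it is the source of their unspecified thresholds. By Theorem \ref{thm:fixed}, the classification of single classes in \cite{LXZ1} holds for all $n\ge6$. Likewise, the classification in \cite{LZ} of normal sets whose elements fix at least two points holds for all $n\ge5$.

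Call $\Sigma\in\mathbb R[S_n]$ \emph{normal} if its coefficients are constant on conjugacy classes. Let $\lambda(k,\Sigma)$ be the top eigenvalue of $\Sigma$ on the functions of sum zero on $k$-tuples of distinct points. The next result is the effective form of \cite[Theorem 1.10]{PP}. The constant for even $n$ appears there, for $n$ sufficiently large.

\begin{thm}\label{thm:normal}
For $n\ge17$ and every non-negative normal $\Sigma\in\mathbb R[S_n]$,
\[
|\Sigma|-\lambda(S_n,\Sigma)\ge\gamma_n\bigl(|\Sigma|-\lambda(1,\Sigma)\bigr),\qquad
\gamma_n=\begin{cases}\frac{(n-1)(n-4)}{n(n-3)}&n\text{ even},\\[2pt] \frac{n-2}{n}&n\text{ odd}.\end{cases}
\]
The constant $\gamma_n$ is optimal for each $n\ge 17$.
\end{thm}

The second part of \cite[Question 4.1]{PP} asks whether such an inequality, with a factor $1-o(1)$, holds for all symmetric sets once $\lambda(1,\Sigma)$ is replaced by $\lambda(4,\Sigma)$. It does not, for tuples of any fixed length.

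\begin{thm}\label{thm:unsigned}
For $k\ge2$ and even $n\ge4k$ there is a symmetric non-negative $\Sigma\in\mathbb R[S_n]$ with
\[
|\Sigma|=1,\qquad 1-\lambda(S_n,\Sigma)\le\frac3{n-1},\qquad 1-\lambda(k,\Sigma)\ge\frac6n .
\]
\end{thm}

We do not settle the Kozma--Puder conjecture \cite[Conjecture 1.11]{PP}, which allows a constant factor and also the action twisted by $\sgn$. Nor do we list the exceptions to Theorem \ref{thm:main} for $n\le16$.

Section \ref{sec:single} proves Theorems \ref{thm:main} and \ref{thm:fixed}. It uses no computer enumeration: the finitely many numerical inequalities it needs are all displayed. Section \ref{sec:normal} proves Theorem \ref{thm:normal}, and Section \ref{sec:symmetric} proves Theorem \ref{thm:unsigned}.

\section{A Single Conjugacy Class}\label{sec:single}

By Schur's lemma, the class $\Sigma$ of $\sigma$ acts on $\rho$ as the scalar $|\Sigma|\x_\rho(\sigma)$. So Theorem \ref{thm:main} asserts that
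\[
\x_\rho(\sigma)\le M(\sigma):=\max_{\pi\in\eight_n}\x_\pi(\sigma)\qquad(n\ge17,\ \rho\ne\triv,\sgn).
\]
We abbreviate $c_r=c_r(\sigma)$. Standard facts on characters and symmetric functions can be found in \cite[Chapter I]{Mac}.

The \emph{level} of $\rho$ is the number $k=n-\max(\rho_1,\rho^t_1)$. We have $\chi_{\rho^t}=\sgn\cdot\chi_\rho$. Hence, when bounding $d_\rho$ or $|\chi_\rho|$, we always assume that the first row is at least as long as the first column, and we write
\[
\rho=(a,\mu),\qquad a=n-k,\qquad \mu\vdash k.
\]
We call $\rho$ \emph{thin} if $k\le n/2$, and \emph{thick} otherwise.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$\rho$&$d_\rho$&$\chi_\rho$ if $c_1=0$&$\chi_\rho$ if $c_1=1$\\\hline\hline
$(n-1,1)$&$n-1$&$-1$&$0$\\\hline
$(n-2,2)$&$n(n-3)/2$&$c_2$&$c_2-1$\\\hline
$(n-2,1,1)$&$(n-1)(n-2)/2$&$1-c_2$&$-c_2$\\\hline
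$(n-3,3)$&$n(n-1)(n-5)/6$&$c_3-c_2$&$c_3$\\\hline
$(n-3,2,1)$&$n(n-2)(n-4)/3$&$-c_3$&$1-c_3$\\\hline
$(n-3,1,1,1)$&$(n-1)(n-2)(n-3)/6$&$c_2+c_3-1$&$c_3$\\\hline
\end{tabular}
\caption{Levels $1$ to $3$, specialized from \cite[Table 1]{PP}.}\label{tab:low}
\end{table}

We divide the permutations with $c_1\le1$ into three types and attach to each a number $T(\sigma)$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{lll}
\text{type A:}& c_1=0\text{ or }c_2\ge2,& T(\sigma)=\binom n2/g,\quad g=\max(1,c_2-c_1);\\
\text{type B:}& c_1=1,\ c_2\le1,\ c_3\ge1,& T(\sigma)=n(n-1)(n-5)/(6c_3);\\
\text{type C:}& c_1=1,\ c_2\le1,\ c_3=0,& T(\sigma)=T_C(n):=n(n-2)(n-4)/3.
\end{array}
\]
For $n\ge 17$, Table \ref{tab:low} gives
\begin{equation}\label{eq:MT}
M(\sigma)\ge1/T(\sigma).
\end{equation}
Indeed, use $(n-3,3)$ in type B, $(n-3,2,1)$ in type C, and $(n-2,2)$ in type A when $c_2>c_1$. When $c_1=c_2=0$, use $(n-2,1,1)^t$ for even $\sigma$ and $(n-1,1)^t$ for odd $\sigma$. The number $T(\sigma)$ does not depend on the parity of $\sigma$, which allows us to remove cycles inductively.

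\begin{prop}\label{prop:high}
Let $n\ge17$, let $c_1(\sigma)\le1$, and let $\rho$ have level at least $5$. Then
\begin{equation}\label{eq:goal}
T(\sigma)\,|\chi_\rho(\sigma)|\le d_\rho,
\end{equation}
unless $\sigma$ has cycle type $(4^4,1)$ and $\rho$ is $(9,8)$ or its transpose. In that case $|\x_\rho(\sigma)|=6/4862$.
\end{prop}

\begin{prop}\label{prop:low}
Let $n\ge17$, let $c_1(\sigma)\le1$, and let $\rho$ have level between $1$ and $4$. Then $\x_\rho(\sigma)\le M(\sigma)$.
\end{prop}

Theorem \ref{thm:main} follows from these two propositions, \eqref{eq:MT} and Theorem \ref{thm:fixed}. The exceptional pair does no harm, since there $M(\sigma)\ge\x_{(13,4)}(\sigma)=4/1700>6/4862$.

The strategy for Proposition \ref{prop:high} is as follows. For thin diagrams we expand the character along the first row and count invariant sets. For thick diagrams we remove a short cycle and use induction. The range $17\le n\le20$ needs a separate argument. We begin with the tools.

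\subsection{Dimensions}

Put $b_n=\binom n{\fl{n/2}}$, so that $b_n\le2b_{n-1}$. For $k\le n/2$ put
\[
D(n,k)=d_{(n-k,k)}=\frac{n(n-1)\cdots(n-k+2)\cdot(n-2k+1)}{k!}=\binom{n+1}k\frac{n+1-2k}{n+1}.
\]
This is log-concave in $k$. Recall that for $k\ge5$ every non-linear irrep of $S_k$ has dimension at least $k-1$.

\begin{lem}\label{lem:dom}
Let $\rho=(a,\mu)$. If $\nu\vdash k$ dominates $\mu$ and $\nu_1\le a$, then $d_\rho/d_\mu\ge d_{(a,\nu)}/d_\nu$. In particular, $d_\rho\ge d_\mu D(n,k)$ for thin $\rho$.
\end{lem}

\begin{proof}
By the hook length formula, $d_\rho/d_\mu=n!/(k!\,h_1\cdots h_a)$, where $h_1>\dots>h_a$ are the hook lengths in the first row. One passes from $\mu$ to $\nu$ by moving blocks to higher rows, one at a time. Each move replaces some $h_i>h_j$ by $h_i-1$ and $h_j+1$, which does not decrease their product.
\end{proof}

We call $\rho$ \emph{special} if, up to transposition, it has two rows, is a hook, or has the form $(m,m,1)$. A \emph{child} of $\rho$ is a diagram obtained by removing one block.

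\begin{lem}\label{lem:dim}
\begin{enumerate}
\item If $\rho$ is thick, then $d_\rho\ge\frac13b_n$. If also $n\ge17$, then $d_\rho\ge\frac45b_n$.
\item If $\rho$ has level at least $j$, where $j\le n/2$, then $d_\rho\ge\min\bigl(D(n,j),D(n,\fl{n/2})\bigr)$.
\item If $\rho$ has level at least $8$ and is not special, then for $n=17,18,19,20$ respectively
\begin{equation}\label{eq:dims}
d_\rho\ge46410,\quad70720,\quad168000,\quad243000.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
A thick diagram has $n\ge7$ and is of one of three kinds.

(i) Suppose $n=2a+1$. Then $\mu$ is neither a row nor a column, and Lemma \ref{lem:dom} with $\nu=(a,1)$ gives $d_\rho\ge d_\mu b_n/(a+2)$. So $d_\rho/b_n\ge a/(a+2)$ for $a\ge4$, and $d_\rho/b_n\ge2/5$ for $a=3$.

(ii) Suppose $\rho$ is a rectangle with $h$ rows, $a\ge h\ge3$. If $a\ge4$, deleting a column divides the dimension by
\[
\binom{ah}h\Big/\binom{a+h-1}h\ge\Bigl(\frac{ah}{a+h-1}\Bigr)^h\ge2^h,
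\]
so it does not increase $d_\rho/b_n$. For $(3^3),(4^3),(5^3),(4^4)$ this ratio equals $\frac{42}{126},\frac{462}{924},\frac{6006}{6435},\frac{24024}{12870}$. Every other rectangle with both sides at least $3$ reduces to one of the last two.

(iii) In all other cases $\rho$ has at least two children, and they are thick. A lower bound for $d_\rho/b_n$ then passes from $n-1$ to $n$.

This proves the first assertion of (1). Part (2) follows from Lemma \ref{lem:dom} and log-concavity when $\rho$ is thin. When $\rho$ is thick it follows from $b_n/3\ge D(n,\fl{n/2})$ for $n\ge8$, and from $\frac25b_7=D(7,3)$.

Now let $n=17$ and let $\rho\neq(8,8,1)$ be thick, so that $5\le a\le8$. We apply Lemma \ref{lem:dom} with the following $\nu$, and bound $d_\mu$ by what has just been proved.
\[
\begin{array}{c|cccc}
a&8&7&6&5\\\hline
\nu&(8,1)&(7,3)&(6,5)&(5,5,2)\\
d_{(a,\nu)}/d_\nu&2431&19448/12&663&221\\
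\text{level of }\mu\text{ at least}&2&3&5&7\\
d_\mu\text{ at least}&27&42&132&308
\end{array}
\]
In each case $d_\rho\ge65000$. Since $d_{(8,8,1)}=19448=\frac45b_{17}$, the second assertion of (1) holds for $n=17$, and it follows for larger $n$ from (i)--(iii).

We continue with thick non-special diagrams, noting that at most one child of such a diagram is special. For $n=18$ we get $d_\rho\ge19448+65000>84000$, and the rectangle $(6^3)$ has dimension $87516$. For $n=19$ we get $d_\rho\ge168000$ if $a\le8$, while (i) gives $d_\rho\ge35\cdot8398$ if $a=9$. For $n=20$ we get $d_\rho\ge d_{(9,9,1)}+168000=243582$, and the rectangle $(5^4)$ has dimension $1662804$.

Finally, if $\rho$ is thin and not special, then $d_\mu\ge k-1$, and Lemma \ref{lem:dom} with $\nu=(k-1,1)$ gives
\[
d_\rho\ge(k-1)\binom nk\frac{n-2k+2}{n-k+2}.
\]
For $n=17,\dots,20$ the minima over $8\le k\le n/2$ are $46410$, $70720$, $184756$ and $277134$.
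\end{proof}

\subsection{Character bounds}

Let $t$ be the number of non-trivial cycles of $\sigma$, and let $u$ be the number of cycles of length at least $4$. We use three known bounds.

First, column orthogonality gives $\sum_\rho\chi_\rho(\sigma)^2=z_\sigma:=\prod_rr^{c_r}c_r!$. In particular $|\chi_\rho(\sigma)|\le\sqrt{z_\sigma}$.

Second, Fomin and Lulov \cite{FL} proved that if $\sigma$ has cycle type $(r^m)$, then
\begin{equation}\label{eq:FL}
|\chi_\rho(\sigma)|^r\le\frac{(m!\,r^m)^r}{(rm)!}\,d_\rho .
\end{equation}

Third, a diagram with $s$ blocks has at most $s/r$ rim hooks of length $r$ (see \cite[Lemma 6]{Lar}). As in Larsen's argument \cite{Lar}, list the cycle lengths as $r_1\le r_2\le\cdots$ and apply the Murnaghan--Nakayama rule, longest cycle first. This gives $|\chi_\rho(\sigma)|\le\prod_i\fl{(r_1+\dots+r_i)/r_i}$. If there are two fixed points we stop at $S_2$, whose characters have modulus $1$. In particular,
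\begin{align}
|\chi_\rho(\sigma)|&\le t!&&\text{if $c_1\le1$, or if $c_1=2$ and $c_2=0$};\label{eq:tfact}\\
|\chi_\rho(\sigma)|&\le u!&&\text{if $c_1\le1$, $c_2\le1$, $c_3=0$};\label{eq:ufact}\\
|\chi_\rho(\sigma)|&\le c_2!\,(u+1)!&&\text{if $c_1\le1$, $c_2\in\{2,3\}$, $c_3=0$}.\label{eq:ufact2}
\end{align}

Our bound for thin diagrams comes from the classical character polynomial \cite[I.7, Example 14]{Mac}. Treating the first row separately is a familiar device in character estimates; see for instance \cite{MSP}. What matters here is that the shortest cycles can be absorbed at no cost.

\begin{lem}\label{lem:row}
For $\rho=(a,\mu)$ we have $|\chi_\rho(\sigma)|\le d_\mu W$, where $W$ is the number of
\begin{enumerate}
\item sets of non-trivial cycles of total length at most $k$, if $c_1\le1$, or if $c_1=2$ and $c_2=0$;
\item sets of cycles of length at least $3$ whose total length is at most $k$ and is not $k-1$, if $c_1=1$ and $c_2\le1$.
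\end{enumerate}
The empty set is counted. In particular, $|\x_\rho(\sigma)|\le W/D(n,k)$ for thin $\rho$.
\end{lem}

\begin{proof}
Expanding the Jacobi--Trudi determinant along its first row gives $s_\rho=\sum_j(-1)^jh_{a+j}s_{\mu/(1^j)}$. Pair this with the power sum product $p_\sigma$ to get
\begin{equation}\label{eq:charpoly}
\chi_\rho(\sigma)=\Bigl\langle s_\mu,\ E\prod_r(1+p_r)^{c_r}\Bigr\rangle,\qquad E=\sum_{j\ge0}(-1)^je_j .
\end{equation}
For a homogeneous symmetric function $f$, put $\|f\|=\max_\beta|\langle f,s_\beta\rangle|/d_\beta$. We have $|\chi_{\nu/\beta}(\tau)|\le d_{\nu/\beta}$ and $\sum_{|\beta|=\deg f} d_\beta d_{\nu/\beta}=d_\nu$. Hence $\|fp_\tau\|\le\|f\|$ for every cycle type $\tau$.

The homogeneous components of $E$ have norm $1$. By the Pieri and Murnaghan--Nakayama rules,
\begin{align*}
(1+p_1)E&=1+\textstyle\sum_{j\ge2}(-1)^{j-1}s_{(2,1^{j-2})},\\
(1+p_1)(1+p_2)E&=1-s_{(1,1)}+s_{(2,1)}-(s_{(4)}+s_{(2,2)})+\cdots,\\
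(1+p_1)^2E&=1+s_{(1)}-s_{(2)}-s_{(3)}+\cdots.
\end{align*}
In the first line, the component of degree $j\ge2$ has norm $1/(j-1)$. Therefore the omitted components have norm at most $\frac14+\frac12$ in the second line and at most $\frac13+\frac12$ in the third. So every component has norm at most $1$, and the first two lines have no component of degree $1$.

Now expand the remaining factors of \eqref{eq:charpoly} as a sum over sets of cycles. A set of total length $i$ meets the component of degree $k-i$, and so contributes at most $d_\mu$ in absolute value.
\end{proof}

The next lemma extends the averaging argument of \cite[Lemma 2.8]{PP}, which is the case $r=1$.

\begin{lem}\label{lem:remove}
Let $\sigma=(\sigma',\tau)\in S_{n-r}\times S_r$. Then
\[
|\x_\rho(\sigma)|\le R\cdot\max_{\nu\subset\rho,\ \nu\vdash n-r}|\x_\nu(\sigma')|
\]
with $R=1$, and each such $\nu$ has level at least $k-r$. If $\rho$ is thick and $n\ge21$, one may take
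\[
R=\frac{3(n-1)}{4n}\ \text{ for a $3$-cycle }\tau\in S_3,\qquad R=\frac58\ \text{ for }\tau=(1\,2)(3\,4)\in S_4,
\]
and $R=\frac23$ for an $r$-cycle $\tau$ with $r\ge4$.
\end{lem}

\begin{proof}
Let $\pi_\beta$ be the fraction of $d_\rho$ taken by the $\beta$-isotypic part of $\rho|_{S_r}$. Restricting $\rho$ to $S_{n-r}\times S_r$ gives the inequality with $R=\sum_\beta\pi_\beta|\x_\beta(\tau)|\le1$.

Suppose $\rho$ is thick and $n\ge21$. Put $x_3=\x_\rho((1\,2\,3))$ and $x_{22}=\x_\rho((1\,2)(3\,4))$. Let $C_1$ and $C_2$ be the sum and the sum of squares of the contents of $\rho$. The classical formulas for these characters are
\begin{equation}\label{eq:contents}
x_3=\frac{3C_2-3\binom n2}{n(n-1)(n-2)},\qquad x_{22}=\frac{4\bigl(C_1^2-3C_2+n(n-1)\bigr)}{n(n-1)(n-2)(n-3)} .
\end{equation}
The modified Frobenius coordinates $\xi_i=\rho_i-i+\frac12$ and $\eta_i=\rho_i^t-i+\frac12$ are positive, have total sum $n$, and are at most $\frac n2-1$. They satisfy
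\[
2C_1=\sum(\xi_i^2-\eta_i^2),\qquad 3C_2=\sum(\xi_i^3+\eta_i^3)-\frac n4.
\]
By convexity, $\sum(\xi_i^3+\eta_i^3)\le2(\frac n2-1)^3+8$. Also $|C_1|\le n(n-2)/4$ and $C_2\ge C_1^2/n$. Hence
\[
x_3\le\frac{n^3-12n^2+17n+24}{4n(n-1)(n-2)}\le\frac{n-9}{4n},\qquad
x_{22}\le\frac{n-2}{4(n-1)}+\frac4{(n-2)(n-3)}\le\frac14 .
\]

For a $3$-cycle, $\x_\beta(\tau)\in\{1,-\frac12\}$, so $R=(2+x_3)/3$. For $(1\,2)(3\,4)$, $\x_\beta(\tau)\in\{1,-\frac13\}$, so $R=(1+x_{22})/2$. For an $r$-cycle with $r\ge4$, we have $|\x_\beta(\tau)|\le\frac13$ unless $\beta$ is linear. The linear constituents are fixed by a $3$-cycle, so they take a fraction at most $(1+2x_3)/3\le\frac12$ of $d_\rho$. Thus $R\le\frac23$.
\end{proof}

\subsection{The case $c_1(\sigma)\le1$}

Let $t'$ be the number of cycles of length at least $3$. Counting points gives
\begin{equation}\label{eq:count}
3t\le n+g\ \text{ in type A},\qquad 4t'\le n-1+c_3\ \text{ and }\ 4t\le n+1+c_3\ \text{ in types B, C}.
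\end{equation}
We prove Proposition \ref{prop:high} in three steps.

\begin{lem}\label{lem:thin}
Inequality \eqref{eq:goal} holds for thin $\rho$ if $5\le k\le7$ and $n\ge17$, and also if $k\ge8$ and $n\ge21$.
\end{lem}

\begin{proof}
Write $T=T(\sigma)$. By Lemma \ref{lem:row}, it suffices to show that $TW\le D(n,k)$, where we use part (1) in type A and part (2) in types B and C.

Put $\Phi_s(x)=\sum_{j=0}^s\binom xj$. For real $x\ge s$ this function is increasing and convex, and Taylor's theorem gives $\Phi_s(x)\le2^x$. By \eqref{eq:count}, in types A, B, C respectively $W$ is at most
\[
\Phi_{\fl{k/2}}\bigl(\tfrac{n+g}3\bigr),\qquad\Phi_{\fl{k/3}}\bigl(\tfrac{n-1+c_3}4\bigr),\qquad\Phi_{\fl{k/4}}\bigl(\tfrac{n-1}4\bigr).
\]
If $f$ is convex, then on an interval of positive numbers $f(y)/y$ is largest at an endpoint. Apply this with $1\le g\le n/2$ and with $1\le c_3\le(n-1)/3$. We find that $TW$ is bounded by one of
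\begin{align*}
F_1&=\tbinom n2\Phi_{\fl{k/2}}\bigl(\tfrac{n+1}3\bigr),& F_2&=(n-1)\Phi_{\fl{k/2}}\bigl(\tfrac n2\bigr),\\
F_3&=\tfrac{n(n-1)(n-5)}6\Phi_{\fl{k/3}}\bigl(\tfrac n4\bigr),& F_4&=T_C(n)\Phi_{\fl{k/4}}\bigl(\tfrac{n-1}4\bigr).
\end{align*}
The endpoint $c_3=(n-1)/3$ is dominated by $F_1$. The bound $F_3$ arises only in type B, and $F_4$ only in type C.

\smallskip\noindent\emph{Monotonicity.} We claim that for fixed $k\ge5$, each $F_i/D(n,k)$ is non-increasing in the real variable $n\ge2k$. The zeros $y_0<\dots<y_{k-1}$ of $D(\cdot,k)$ are $0,1,\dots,k-2,2k-1$, so $y_i\ge i$. Each summand of $F_i$ is a polynomial in $n$ with real zeros $z<2k$. To compare logarithmic derivatives, we assign to each $z$ either one zero $y\ge z$, or two zeros $y<y'$ with $2z-y\le2k$, using each $y_i$ at most once. In the second case $\frac1{n-z}\le\frac1{n-y}+\frac1{n-y'}$.
\begin{itemize}
\item For $F_2$ and $F_4$, the zeros are distinct integers in $[0,k-1]$. Assign $y_z$ to $z$.
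\item For $F_1$, the zeros are among $-1,0,1,2$ and the numbers $3i-1$ with $2\le i\le\frac k2-1$. Assign $y_0,\dots,y_3$ to the first four, and $y_{2i},y_{2i+1}$ to $3i-1$.
\item For $F_3$ with $k\ge6$, the zeros are among $0,0,1,4,5$ and the numbers $4i$ with $2\le i\le\frac k3-1$. Assign $y_0,y_1,y_2,y_4,y_5$ to the first five, and $y_{2i+2},y_{2i+3}$ to $4i$. For $k=5$, assign $y_0,y_1,y_2,y_4$ to $0,0,1,5$.
\end{itemize}
This proves the claim. It remains to check the smallest admissible $n$ for each $k$.

\smallskip\noindent\emph{Levels $k\ge12$.} Take $n=2k$ and use $\Phi_s(x)\le2^x$. For $k=12$ the four resulting bounds are below $190000$, and $D(24,12)=208012$. When $k$ grows by $1$, each bound grows by a factor less than $3$, while the Catalan number $D(2k,k)$ grows by a factor greater than $3$.

\smallskip\noindent\emph{Levels $8\le k\le11$.} Take $n=\max(21,2k)$, so that $D(n,k)\ge58786$. Each $F_i$ is at most its value at $(n,k)=(22,11)$. There
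\[
F_1\le231\cdot2^{23/3},\quad F_2\le21\cdot2^{11},\quad F_3\le1309\cdot33.4,\quad F_4\le2640\cdot17.5,
\]
and all four are below $47000$.

\smallskip\noindent\emph{Levels $5\le k\le7$.} At $n=17$ the values are
\[
\begin{array}{c|cccc|c}
k&F_1&F_2&F_3&F_4&D(17,k)\\\hline
5&2992&662&2856&\mathbf{5525}&3808\\
6&5712&1767&\mathbf{6613}&5525&6188\\
7&5712&1767&6613&5525&7072
\end{array}
\]
Only the two bold entries need further attention.

Consider type B with $k=6$. At $n=18$ we have $F_3<8868<9996=D(18,6)$. At $n=17$, either $t'\le4$ and $TW\le544\cdot11=5984$, or $t'=5$, $c_3\ge4$ and $TW\le136\cdot16$.

Consider type C with $k=5$. Here $W=1+c_5$, and
\[
\frac{D(n,5)}{T}=\frac{(n-1)(n-3)(n-9)}{40(n-4)}.
\]
For $n=17$ this exceeds $3$, and $c_5\le2$ because $\sigma$ has exactly one fixed point. For $18\le n\le20$ it exceeds $4$, and $c_5\le3$. For $n\ge21$ it exceeds $\frac{n-1}4\ge1+\frac{n-1}5$.
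\end{proof}

\begin{lem}\label{lem:small}
Proposition \ref{prop:high} holds for $17\le n\le20$ and $k\ge8$.
\end{lem}

\begin{proof}
We use the following values.
\[
\begin{array}{l|cccc}
n&17&18&19&20\\\hline
gT\text{ in type A}&136&153&171&190\\
c_3T\text{ in type B}&544&663&798&950\\
T\text{ in type C}&1105&1344&1615&1920\\\hline
\text{least $d_\rho$ with two rows}&4862&4862&16796&16796\\
\text{least $d_\rho$ for other special $\rho$}&12870&24310&43758&75582
\end{array}
\]

\noindent\emph{Special diagrams.} Write $\prod_{r\ge2}(1+q^r)^{c_r}=\sum N_iq^i$. By Sperner's theorem, $N_i\le\binom t{\fl{t/2}}\le2^{t-1}$. We have
\[
\chi_{(n-k,k)}(\sigma)=N_k-N_{k-1-c_1},\qquad\sum_k\chi_{(n-k,1^k)}(\sigma)(-q)^k=\frac{\prod_r(1-q^r)^{c_r}}{1-q}.
\]
The identity $s_{(1)}s_{(m,m)}=s_{(m+1,m)}+s_{(m,m,1)}$ shows that $\chi_{(m,m,1)}(\sigma)$ equals $N_{m-1}-N_m$ if $c_1=0$, and $N_{m-2}-N_{m-1}$ if $c_1=1$. So $|\chi_\rho(\sigma)|\le2^{t-1}$ for every special $\rho$, and $|\chi_\rho(\sigma)|\le\binom t{\fl{t/2}}$ if $\rho$ has two rows.

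In type A we have $g\ge\max(1,3t-n)$ and $t\le n/2$. This gives $2^{t-1}\le32g$ and $\binom t{\fl{t/2}}\le24g$ for $n\le19$, and $2^{t-1}\le64g$ for $n=20$. By the table, these bounds suffice.

In type B we have $t\le5,6,6,6$ for the four values of $n$, and in type C we have $t\le4,4,5,5$. So $2^{t-1}T$ is at most the last row of the table, which settles hooks and $(m,m,1)$.

For two rows in types B and C, the character is the coefficient of $q^k$ in
\[
(1-q^{2+2c_2})\prod_{r\ge3}(1+q^r)^{c_r}.
\]
Its absolute value is at most the largest coefficient of the product over $r\ge3$, hence at most $\binom{t'}{\fl{t'/2}}$. In type B, \eqref{eq:count} bounds this by $6c_3$ for $n\le18$ and by $10c_3$ for $n\le20$, which suffices. In type C we have $t'\le4$. The bound $6$ suffices for $n\ge19$, and the bound $3$ suffices for $n\le18$. This leaves $n\le18$ with $t'=4$, that is, the cycle types $(5,4^3,1)$ and $(4^4,1)$. For the first, the largest coefficient of $(1+q^4)^3(1+q^5)$ is $3$. The second is the stated exception, with $\chi_{(9,8)}(\sigma)=6$.

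\smallskip\noindent\emph{Other diagrams.} We compare $T|\chi_\rho(\sigma)|$ with \eqref{eq:dims}.

In type C, \eqref{eq:ufact} gives the bound $24\cdot1920=46080$.

In type B we have $c_3\ge\max(1,4t-n-1)$. So \eqref{eq:tfact} gives the bounds $32640$, $143640$ and $228000$ for $n=17,19,20$. For $n=18$ it gives $39780$, except for the cycle types $(4^3,3,2,1)$ and $(3^5,2,1)$. For these two, $T\sqrt{z_\sigma}$ is at most $663\cdot48$ and $133\cdot242$, and both are below $33000$.

In type A with $t\le5$, \eqref{eq:tfact} gives $190\cdot120$. Suppose $t\ge6$ and the non-trivial cycles do not all have the same length. Then $t\le(n-1)/2$, and $z_\sigma\le3^{n/3}(t-1)!$ because $r\le3^{r/3}$ for every $r$. For the four values of $n$, the quotient $\sqrt{(t-1)!}/\max(1,3t-n)$ is at most $11,12,26,29$. Hence $T\sqrt{z_\sigma}$ is at most
\[
136\cdot22.5\cdot11,\qquad153\cdot27\cdot12,\qquad171\cdot32.5\cdot26,\qquad190\cdot39\cdot29.
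\]
These numbers are below $34000$, $50000$, $145000$ and $215000$, as required.

The remaining cycle types are $(2^8,1)$, $(2^9)$, $(2^9,1)$, $(2^{10})$ and $(3^6)$. For the first four, $T\le22$, and the constant in \eqref{eq:FL} is $4^m/\binom{2m}m<6$. A diagram with at most $20$ blocks has at most five children, so the branching rule and the Cauchy--Schwarz inequality give $\chi_\rho(\sigma)^2\le30d_\rho$. This suffices because $30\cdot22^2<d_\rho$. For $(3^6)$, \eqref{eq:FL} gives $|\chi_\rho(\sigma)|^3\le23d_\rho$, and $23\cdot153^3<d_\rho^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
We use induction on $n$. By Lemmas \ref{lem:thin} and \ref{lem:small}, we may assume that $n\ge21$ and that $\rho$ is thick.

In cases (a)--(d) we apply Lemma \ref{lem:remove} with $r\le\max(4,n/9)$. Then $n-r\ge17$ and every $\nu$ has level at least $5$. Moreover, $\sigma'$ never has cycle type $(4^4,1)$, since $n-r=17$ occurs only in case (a). So it suffices to check that $T(\sigma')/T(\sigma)\ge R$.

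(a) \emph{$c_2\ge4$.} Remove two $2$-cycles. Both permutations are of type A, and
\[
\frac{T(\sigma')}{T(\sigma)}\ge\frac{(n-4)(n-5)}{n(n-1)}\ge\frac{272}{420}>\frac58 .
\]

(b) \emph{Type A with $c_3\ge1$.} Remove a $3$-cycle. We need $\frac{n-3}{n-1}\cdot\frac{n-4}{n-1}\ge\frac34$, which holds for $n\ge21$.

(c) \emph{Type B.} If $c_3=1$, remove the $3$-cycle. Then $\sigma'$ is of type C, and $T(\sigma')\ge T(\sigma)$ because $2(n-3)(n-7)\ge n(n-1)$.

If $3c_3\ge n-3$, remove the fixed point. Then $\sigma'$ is of type A, and
\[
T(\sigma')=\binom{n-1}2\ge\frac{n(n-1)(n-5)}{2(n-3)}\ge T(\sigma).
\]

Otherwise $2\le c_3\le(n-4)/3$, and we remove a $3$-cycle. Since $\frac{c_3}{c_3-1}\ge\frac{n-4}{n-7}$,
\[
\frac n{n-1}\cdot\frac{T(\sigma')}{T(\sigma)}\ge\frac{n-3}{n-1}\cdot\frac{n-4}{n-1}\cdot\Bigl(1-\frac3{(n-5)(n-7)}\Bigr)\ge\frac{18}{20}\cdot\frac{17}{20}\cdot\frac{221}{224}>\frac34 .
\]

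(d) \emph{$c_2\le3$, $c_3=0$ and $u\ge9$.} Here $n\ge36$, and there is a cycle of length $r$ with $4\le r\le n/9$. Removing it preserves the type and the value of $g$. Hence
\[
\frac{T(\sigma')}{T(\sigma)}\ge\Bigl(1-\frac r{n-4}\Bigr)^3\ge\Bigl(\frac78\Bigr)^3>\frac23 .
\]

(e) \emph{$c_2\le3$, $c_3=0$ and $u\le8$.} Here we argue directly. Put $v=u$ if $c_2\le1$, and $v=u+1$ otherwise. Then $v\le9$ and $4v\le n-c_1$. By \eqref{eq:ufact} and \eqref{eq:ufact2}, $|\chi_\rho(\sigma)|\le c_2!\,v!$. We claim that
\begin{equation}\label{eq:vN}
v!\,T_C(N)\le\tfrac45b_N\qquad\text{for }v\le9,\ N\ge\max(21,4v+1).
\end{equation}
Since $b_N/T_C(N)$ increases with $N$, five checks suffice:
\[
\begin{array}{c|ccccc}
(v,N)&(5,21)&(6,25)&(7,29)&(8,33)&(9,37)\\\hline
v!\,T_C(N)\le&271320&2.9\cdot10^6&3.3\cdot10^7&4\cdot10^8&5.2\cdot10^9\\
\frac45b_N\ge&282172&4.1\cdot10^6&6.2\cdot10^7&9\cdot10^8&1.4\cdot10^{10}
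\end{array}
\]
In type C, \eqref{eq:vN} with $N=n$ and Lemma \ref{lem:dim}(1) give \eqref{eq:goal}. In type A we have $c_2!\le3g$, and \eqref{eq:vN} with $N=n+1$ gives
\[
T(\sigma)|\chi_\rho(\sigma)|\le3\tbinom n2v!\le\tfrac12v!\,T_C(n+1)\le\tfrac25b_{n+1}\le\tfrac45b_n\le d_\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
If $\sigma$ is even, then $\rho$ and $\rho^t$ have the same character value. If $\sigma$ is odd and $c_1=0$, then $M(\sigma)\ge1/(n-1)$. We use these facts together with Table \ref{tab:low}.

\smallskip\noindent\emph{Levels $1$ and $2$.} Only $(n-2,1,1)$ lies outside $\eight_n$, and only odd $\sigma$ matter. Its normalized character is at most $0$ if $c_1=1$, and at most $1/(n-1)$ if $c_1=0$.

\smallskip\noindent\emph{Level $3$.} Every dimension is at least $D(n,3)$. If $c_1=1$, every normalized character of this level either equals $\x_{(n-3,2,1)}(\sigma)$ or is at most $c_3/D(n,3)=\x_{(n-3,3)}(\sigma)$. If $c_1=0$, then $|\chi_\rho(\sigma)|\le n/2$, so $|\x_\rho(\sigma)|\le1/(n-1)$. This settles odd $\sigma$.

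For even $\sigma$ with $c_1=0$, only $\rho=(n-3,1,1,1)$ remains. If $c_2=0$, it is dominated by $(n-3,3)$. If $c_2\ge1$, we claim that
\[
c_2+c_3-1\le c_2(n-3)/3 .
\]
For $c_2\ge2$ this holds because the left side is at most $n/2$. For $c_2=1$ it holds because $\sigma$ has a second cycle of even length, so $c_3\le(n-6)/3$. The claim gives $\x_\rho(\sigma)\le\frac{2c_2}{(n-1)(n-2)}\le\x_{(n-2,2)}(\sigma)$.

\smallskip\noindent\emph{Level $4$, type A.} In Lemma \ref{lem:row}(1) we have $W\le1+t+\binom{c_2}2$. Using \eqref{eq:count}, $c_2\le g+1$ and $g\le n/2$, we get
\[
\frac Wg\le\frac{n+3}{3g}+\frac13+\frac{g+1}2\le\frac{7n+22}{12}\le\frac{(n-2)(n-7)}{12}=\frac{D(n,4)}{\binom n2}.
\]
So $|\x_\rho(\sigma)|\le1/T(\sigma)\le M(\sigma)$.

\smallskip\noindent\emph{Level $4$, types B and C.} By \eqref{eq:charpoly}, the characters for $\mu=(4),(3,1),(2,2),(2,1,1),(1^4)$ are
\[
c_4-c_2,\qquad-c_4,\qquad-c_2,\qquad c_4+c_2-1,\qquad-c_4 .
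\]
If $\sigma$ is odd, then $(n-2,2)^t$ or $(n-2,1,1)^t$ gives $M(\sigma)\ge\frac2{(n-1)(n-2)}$. This exceeds $\frac{n-1}{4D(n,4)}$, which bounds $|\x_\rho(\sigma)|$.

If $\sigma$ is even, only $\mu=(2,1,1)$ needs attention. Its dimension $n(n-2)(n-3)(n-5)/8$ exceeds both $2D(n,4)$ and $T(\sigma)$. If $c_4\le1$, then $\x_\rho(\sigma)\le1/T(\sigma)$. If $c_4\ge2$, then $\chi_\rho(\sigma)\le c_4\le2(c_4-c_2)$, so $\x_\rho(\sigma)\le\x_{(n-4,4)}(\sigma)$.
\end{proof}

\subsection{The case $c_1(\sigma)\ge2$}

As in \cite{PP}, the branching rule reduces the problem to $c_1=2$. The following inequality then lets us remove $2$-cycles for every $n$. It is an equality for $\std$.

\begin{lem}\label{lem:domino}
If $\rho\vdash n$ is not a rectangle, then $\sum_\nu d_\nu\le\frac{n-3}{n-1}d_\rho$, where $\nu$ runs over the diagrams obtained from $\rho$ by removing a domino.
\end{lem}

\begin{proof}
For a removable block $x$, put $q_x=d_{\rho-x}/d_\rho$, so that $\sum q_x=1$. The representation induced from $\rho-x$ has dimension $nd_{\rho-x}$. It contains $\rho$ and at least one other irrep, whose dimension is at least $d_{\rho-x}$. Hence $q_x\ge\frac1{n-1}$. There are at least two removable blocks, so
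\[
\sum_{x\ne y}q_xq_y\ge\frac{2(n-2)}{(n-1)^2},
\]
where the sum is over ordered pairs. If the contents of $x$ and $y$ differ by $\delta\le n-1$, the hook length formula gives
\[
\frac{d_{\rho-x-y}}{d_\rho}=q_xq_y\cdot\frac n{n-1}\cdot\frac{\delta^2}{\delta^2-1}\ge q_xq_y\cdot\frac{n-1}{n-2}.
\]
Thus $\sum_{x\ne y}d_{\rho-x-y}\ge\frac2{n-1}d_\rho$. Two applications of the branching rule give $d_\rho=\sum_\nu d_\nu+\sum_{x\neq y}d_{\rho-x-y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We use induction on $n$. Level $1$ gives equality. If $k\ge2$ and $c_1\ge3$, remove a fixed point. Lemma \ref{lem:remove} then gives $|\x_\rho(\sigma)|\le\frac{c_1-2}{n-2}\le\frac{c_1-1}{n-1}$.

So let $c_1=2$. We must show that $(n-1)|\chi_\rho(\sigma)|\le d_\rho$. At level $2$ the characters of $(n-2,2)$ and $(n-2,1,1)$ are $c_2-1$ and $-c_2$. The claim follows from $c_2\le(n-2)/2$, noting that $c_2=1$ when $n=4$. From now on $k\ge3$, and so $n\ge6$.

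\smallskip\noindent\emph{Case 1: $n\ge18$ and $k\ge6$.} Remove a fixed point. The resulting $\sigma'\in S_{n-1}$ has one fixed point, and $T(\sigma')\ge n-1$ in all three types. Also $6/4862<1/17$. So Lemma \ref{lem:remove} and Proposition \ref{prop:high} give the claim.

\smallskip\noindent\emph{Case 2: $c_2\ge1$ and $\rho$ is not a rectangle.} Remove a $2$-cycle by the Murnaghan--Nakayama rule. The diagrams $\nu$ that appear are non-linear. So induction and Lemma \ref{lem:domino} give
\[
|\chi_\rho(\sigma)|\le\sum_\nu\frac{d_\nu}{n-3}\le\frac{d_\rho}{n-1}.
\]

\noindent\emph{Case 3: $c_2\ge1$ and $\rho$ is a rectangle.} Here $k\ge n/2$, so by Case 1 we may assume $n\le17$. Delete the two fixed points and one $2$-cycle to obtain a derangement $\sigma'\in S_{n-4}$.

Suppose $\rho=(m,m)$, where $3\le m\le8$. Let $N_i$ count the $\sigma'$-invariant sets of size $i$, so that $N_i=N_{2m-4-i}$. Then $\chi_\rho(\sigma)$ is the coefficient of $q^m$ in $(1+q)(1-q^4)\sum N_iq^i$, which equals $N_{m-3}-N_{m-5}$. There are at most $2^{m-2}$ invariant sets, and at most half of them have size below $m-2$. So $|\chi_\rho(\sigma)|\le2^{m-3}$. For $m=3,\dots,8$ this is at most $d_\rho/(n-1)$, whose integer parts are $1,2,4,12,33,95$.

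The other rectangles are $(3^3),(4^3),(5^3),(4^4)$, for which $d_\rho/(n-1)$ is $5.25$, $42$, $429$, $1601.6$. We have
\[
\chi_\rho(\sigma)=\sum_{\beta\vdash4}\chi_\beta((1\,2))\,\chi_{\rho/\beta}(\sigma'),\qquad \sum_{\beta\vdash4}\chi_\beta((1\,2))^2=4 .
\]
Since $\rho$ is a rectangle, the non-zero $\chi_{\rho/\beta}$ are distinct irreducible characters. So $|\chi_\rho(\sigma)|\le2\sqrt{z_{\sigma'}}$ by the Cauchy--Schwarz inequality. For $n=9$ we have $z_{\sigma'}\le6$. In general $z_{\sigma'}$ is at most the product of the partial sums of the cycle lengths, hence at most $(n-4)!!$. For $n=12,15,16$ this is $384$, $10395$, $46080$. The resulting bounds $4.9$, $39.2$, $204$, $430$ suffice.

\smallskip\noindent\emph{Case 4: $c_2=0$.} Here $1\le t\le(n-2)/3$, and $|\chi_\rho(\sigma)|\le t!$ by \eqref{eq:tfact}. If $t=1$, use $d_\rho\ge n-1$. If $t=2$, then $n\ge8$, and Lemma \ref{lem:dim}(2) with $j=3$ gives $d_\rho\ge2(n-1)$.

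Let $t\ge3$, so that $n\ge11$. If $k\le5$, then $\rho$ is thin and $D(n,k)\ge D(n,3)$. So Lemma \ref{lem:row}(1) gives
\[
|\x_\rho(\sigma)|\le\frac{1+t}{D(n,3)}\le\frac{2(n+1)}{n(n-1)(n-5)}\le\frac1{n-1}.
\]
If $k\ge6$, we may assume $n\le17$ by Case 1. For $t=3,4,5$ we have $n\ge11,14,17$ respectively, and $(n-1)t!\le96,384,1920$. Lemma \ref{lem:dim}(2) with $j=5$ gives $d_\rho\ge132,429,3808$ in these three cases.
\end{proof}

This completes the proof of Theorem \ref{thm:main} as well.

\section{Arbitrary Normal Sets}\label{sec:normal}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
A normal element $\Sigma=\sum\alpha_\sigma\sigma$ acts on $\rho$ as the scalar $\sum\alpha_\sigma\x_\rho(\sigma)$. As in \cite[\S3.2]{PP}, Theorem \ref{thm:main} therefore reduces the claim to
\begin{equation}\label{eq:gap}
1-M(\sigma)\ge\gamma_n\bigl(1-\x_\std(\sigma)\bigr)\qquad(\sigma\in S_n).
\end{equation}
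For $c_1\ge2$ this follows from Theorem \ref{thm:fixed}.

Let $c_1\le1$. The members of $\eight_n$ of levels $1$, $3$ and $4$ satisfy $|\x_\rho(\sigma)|\le1/(n-1)$. This follows from Table \ref{tab:low} and, for $(n-4,4)$, from Lemma \ref{lem:row}(1) with $W\le\Phi_2(n/2)$. The level $2$ rows of the table now give three cases:
\begin{itemize}
\item If $c_1=1$, then $M(\sigma)\le\frac1{n-2}$.
\item If $\sigma$ has cycle type $(2^{n/2})$, then $M(\sigma)=\frac1{n-3}$.
\item For every other derangement, $M(\sigma)\le\frac1{n-1}$, with equality when $\sigma$ is odd.
\end{itemize}
The corresponding lower bounds for $(1-M(\sigma))/(1-\x_\std(\sigma))$ are
\[
\frac{n-3}{n-2}\ >\ \frac{(n-1)(n-4)}{n(n-3)}\ ,\qquad\text{and}\qquad\frac{n-2}n ,
\]
and the third lies between the first two. This proves \eqref{eq:gap}. Equality holds in the theorem for the class of cycle type $(2^{n/2})$ when $n$ is even, and for the class of cycle type $(n-2,2)$ when $n$ is odd.
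\end{proof}

\section{Arbitrary Symmetric Sets}\label{sec:symmetric}

Outside the normal case, twisting by the sign character can halve the spectral gap.

\begin{proof}[Proof of Theorem \ref{thm:unsigned}]
Split $\{1,\dots,n\}$ into two halves of size $m=n/2$. Let $H$ be the group of even permutations preserving both halves. The odd permutations that exchange the halves form a coset $\tau H$, which is closed under inversion. Let $\alpha$ be the uniform probability measure on $\tau H$, let $\kappa$ be the uniform probability measure on $3$-cycles, and put $\Sigma=\alpha\kappa$. Since $\kappa$ is central, $\Sigma$ is symmetric. Moreover
\[
\rho(\Sigma)=\x_\rho((1\,2\,3))\,\rho(\tau)P_H,
\]
where $P_H$ is the projection onto the $H$-invariant vectors.

Let $w\in\std$ be the vector equal to $1$ on one half and $-1$ on the other. Then $w$ is $H$-invariant and $\tau w=-w$. In $\std\otimes\sgn$ the same vector is fixed by both $H$ and $\tau$. Hence $\lambda(S_n,\Sigma)\ge1-\frac3{n-1}$.

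Since $m\ge k+2$, the groups $H$ and $S_m\times S_m$ have the same orbits on $k$-tuples. By Young's rule, the only constituents of the action on $k$-tuples that contain $H$-invariant vectors are therefore the irreps $(n-j,j)$ with $j\le k$. The case $j=0$ gives the constant functions. For $j=1$ the invariant line is spanned by $w$, and the eigenvalue is negative. For $2\le j\le k\le n/4$, formula \eqref{eq:contents} gives
\[
\x_{(n-j,j)}((1\,2\,3))=1-\frac{3j(n-j+1)}{n(n-1)}\in\Bigl[0,\,1-\frac6n\Bigr].
\]
Thus $\lambda(k,\Sigma)\le1-\frac6n$.
\end{proof}

In this example the slow eigenvector is detected by the signed action on points. So it is consistent with the first part of \cite[Question 4.1]{PP} and with the Kozma--Puder conjecture, both of which we leave open.

\end{document}
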